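# Heavy-tailed corrections to the central limit theorem, uniformly in space and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Blanchet, Burch and Bazant found, at a fixed point of the line, the first correction beyond the Edgeworth expansion for regularly varying densities. We prove an expansion that holds uniformly on $\mathbb R^d$, with a remainder that is small compared with the big-jump density. Under an upper bound on the tail, we give a necessary and sufficient condition for it. For tails with a power expansion we obtain all further corrections, with relative error $O(n^{-N})$ on the whole space for any $N$. We also prove uniform relative error bounds of every order for Bergström's expansion, without regular variation.

## 1. Introduction

Throughout, $X,X_1,X_2,\dots$ are i.i.d. in $\mathbb R^d$ with mean $0$, covariance $I$ and a bounded density $f$. For $n\ge2$, $p_n$ is the continuous density of $(X_1+\dots+X_n)/\sqrt n$.

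### Known results

*The central region.* If $E|X|^s<\infty$, the Edgeworth expansion of $p_n$ has error $o(n^{1-s/2})$. Bobkov, Chistyakov and Götze [4] give non-uniform versions for real $s\geq 2$. Hall [7, 8] studied the rate of convergence of distribution functions, including the case of regularly varying tails.

Lam, Blanchet, Burch and Bazant [10, Theorem 1] found the first term beyond the Edgeworth expansion for regularly varying densities with tail index $\alpha>2$. Their theorem is for $d=1$ and fixed $x$. It assumes differentiable slowly varying factors and an integrable characteristic function. They obtain a version uniform in $x$ only for symmetric Pareto densities, non-even $\alpha$ and $|x|\le\sqrt{(\alpha-2)\log n}$. They leave the general connection with large deviations open and expect it to require second-order regular variation. For even $\alpha$, their term does not match the large deviation asymptotics.

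Vinogradov [15, Chapter 2] gives related expansions for one-dimensional power tails. I rely on the account of that book in [10], and claim no priority for the first correction in that special case.

*The whole axis.* Formulas of the type $(1+o(1))(\text{Gaussian term}+\text{big-jump term})$ are due to Linnik (see [9]), A. V. Nagaev (see [12]) and Rozovskii [13]. Local versions are due to Mogulskii [11] and Berger, Birkner and Yuan [1], among others. These are first-order results, and in the central region their error exceeds every correction term. Within the big-jump zone there are higher-order, quantitative and multivariate results [5, 16, 17].

*Bergström's expansion.* The expansion of [2] has known non-uniform remainder estimates [14]. Burov [6] recently proposed its first truncations, under the name "Gaussian-remainder hierarchy", as approximations valid across the centre, the crossover and the tail. He supports this by numerics and by separate asymptotic arguments, without a uniform error bound.

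### What is new

1. **Theorem 1** extends the main theorem of [10] from a fixed point of $\mathbb R$ to all of $\mathbb R^d$. It needs no smoothness and no second-order condition, and it has a converse. It settles the matching problem of [10] for every $\alpha>2$, including even $\alpha$.
2. **Theorem 2** gives all higher corrections explicitly, with a uniform relative error of arbitrary polynomial order.
3. **Theorem 3** proves uniform relative error bounds for every truncation in [2, 6], without regular variation.

I know of no earlier result giving these all-orders relative bounds on the whole space, even for $d=1$.

## 2. Results

Write $\langle x\rangle=\max(1,|x|)$ and $\theta_x=x/|x|$. Let $\varphi_s$ be the $N(0,sI)$ density and put
$$\varphi=\varphi_1,\qquad f_n(x)=n^{d/2}f(\sqrt n\,x),\qquad H=\tfrac12\Delta,\qquad T_j(u)=\frac{(-u\cdot\nabla)^j}{j!}.$$
The positive constants $c,C$ never depend on $n$ or $x$.

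Fix $\alpha>2$ and $m=\lfloor\alpha\rfloor$. Slowly varying functions $L$ are defined on $[1,\infty)$ and are bounded away from $0$ and $\infty$ on compact sets. Put
$$w(r)=r^{-d-\alpha}L(r),\qquad a_n=n^{1-\alpha/2}L(\sqrt n).$$

Let $M_j=E\,T_j(X)$ for $j<\alpha$, so that $M_2=H$. If $\alpha$ is an integer, let $M_\alpha=E[T_\alpha(X);|X|\le\sqrt n]$. Define differential operators $P_j$ and a function $E_n$ by
$$\exp\Big(\epsilon^{-2}\log\Big(1+\sum_{j=2}^m\epsilon^jM_j\Big)-H\Big)=\sum_{j\ge0}\epsilon^jP_j,\qquad E_n=\sum_{j=0}^{m-2}n^{-j/2}P_j\varphi. \tag{1}$$
Thus $E_n$ is the usual Edgeworth approximation, with any moments of order $\alpha$ truncated at $\sqrt n$.

For a measure or density $\Lambda$ on $\mathbb R^d\setminus\{0\}$, define the Hadamard finite part
$$I_\alpha[\Lambda]g(x)=\int\Big\{g(x-u)-\sum_{0\le j<\alpha}T_j(u)g(x)-\mathbf 1_{|u|\le1}T_\alpha(u)g(x)\Big\}\Lambda(du). \tag{2}$$
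The last term in braces is present only for integer $\alpha$.

**Theorem 1.**

(a) *Suppose $P(|X|>r)\le Cr^{-\alpha}L(r)$ for $r\geq1$. Then $(p_n-E_n)/a_n$ converges pointwise on $\mathbb R^d$ if and only if the measures $r^\alpha L(r)^{-1}P(X/r\in\cdot)$ have a vague limit $\Lambda$ on $\mathbb R^d\setminus\{0\}$ as $r\to\infty$. In that case the convergence is uniform and the limit is $I_\alpha[\Lambda]\varphi$.*

(b) *Suppose $f(y)\le Cw(\langle y\rangle)$. Let $h\ge0$ be continuous on the unit sphere, and let $G=I_\alpha[h(\theta_u)|u|^{-d-\alpha}]\varphi$. Then*
$$|x|^{d+\alpha}G(x)-h(\theta_x)\to0\qquad(|x|\to\infty). \tag{3}$$
*The expansion*
$$p_n(x)=E_n(x)+n^{1-\alpha/2}L(\sqrt n\langle x\rangle)\Big[G(x)+o\big(\langle x\rangle^{-d-\alpha}\big)\Big]\qquad(n\to\infty) \tag{4}$$
*holds uniformly in $x\in\mathbb R^d$ if and only if*
$$\lim_{r\to\infty}\limsup_{|y|\to\infty}\left|\frac{P(|X-y|\le r)}{\operatorname{vol}\{|z|\le r\}\,w(|y|)}-h(\theta_y)\right|=0. \tag{5}$$

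Condition (5) holds if $f(y)=(h(\theta_y)+o(1))w(|y|)$. It also allows oscillating tails such as $(1+\sin|y|)w(|y|)$. By (3), the correction in (4) turns into the big-jump density $n^{1+d/2}h(\theta_x)w(\sqrt n|x|)$ for large $|x|$.

The next statement covers every density considered in [10].

**Corollary.** *Let $d=1$ and $f(\pm y)\sim y^{-1-\alpha_\pm}L_\pm(y)$ as $y\to\infty$, with $\alpha=\min(\alpha_+,\alpha_-)>2$. Put $\tilde L_\pm=L_\pm$ if $\alpha_\pm=\alpha$, and $\tilde L_\pm=0$ otherwise. Then, uniformly in $x\in\mathbb R$, with $\rho=\sqrt n\langle x\rangle$,*
$$p_n(x)=E_n(x)+n^{1-\alpha/2}\Big[\tilde L_+(\rho)g_\alpha(x)+\tilde L_-(\rho)g_\alpha(-x)+o\Big(\frac{\tilde L_+(\rho)+\tilde L_-(\rho)}{\langle x\rangle^{1+\alpha}}\Big)\Big].$$
*For non-integer $\alpha$,*
$$g_\alpha(x)=(2\pi)^{-1/2}\,\Gamma(-\alpha)\,e^{-x^2/4}D_\alpha(-x), \tag{6}$$
*where $D_\alpha$ is the parabolic cylinder function. For integer $\alpha$, $g_\alpha$ is the constant term of the Laurent expansion of (6) in the index at $\alpha$.*

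The Fourier transform $\int e^{itx}g_\alpha(x)\,dx$ equals $e^{-t^2/2}$ times
$$\Gamma(-\alpha)(-it)^\alpha\quad(\alpha\notin\mathbb N),\qquad \frac{(it)^\alpha}{\alpha!}\Big(\frac{\Gamma'}{\Gamma}(\alpha+1)-\log(-it)\Big)\quad(\alpha\in\mathbb N). \tag{7}$$
The term $t^\alpha\log|t|$ does not appear in the final expansion of [10]. For symmetric $f$ and even $\alpha$ it is the term that carries the tail, which explains the mismatch found there. Also, the arXiv version of [10] pairs $L_+$ with $D_\alpha(x)$; the correct pairing is (6).

### All orders

Suppose that, as $|y|\to\infty$,
$$f(y)=\sum_{i=1}^{J}\mu_i(y)+O(|y|^{-d-\beta}),\qquad \mu_i(y)=h_i(\theta_y)|y|^{-d-\alpha_i}. \tag{8}$$
Here $2<\alpha=\alpha_1<\dots<\alpha_J<\beta$, $\beta\notin\mathbb N$, and the $h_i$ are bounded and measurable.

For $j<\beta$, let $M_j^*$ be the constant term of $E[T_j(X);|X|\le\rho]$ as $\rho\to\infty$, obtained by discarding the positive powers of $\rho$ and the multiple of $\log\rho$. Let $N_i=\int_{|\theta|=1}T_{\alpha_i}(\theta)h_i(\theta)\,d\theta$ if $\alpha_i\in\mathbb N$, and $N_i=0$ otherwise. Put
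$$\mathcal A_n=\sum_{3\le j<\beta}n^{1-j/2}M_j^*+\sum_{i=1}^Jn^{1-\alpha_i/2}\Big(I_{\alpha_i}[\mu_i]+\frac{\log n}2N_i\Big).$$
Consider the formal power series in $(z,\xi)$
$$F(z,\xi)=\exp\big(z^{-1}\log(1+z(H+\xi))-H\big)=1+\xi-\tfrac12zH^2+\cdots. \tag{9}$$
Its coefficients are polynomials in $H$. Collecting terms in
$$F(1/n,\mathcal A_n)\varphi=\sum_{\lambda,\ell}n^{-\lambda}(\log n)^\ell\,G_{\lambda,\ell}$$
defines functions $G_{\lambda,\ell}$ that do not depend on $n$. Only finitely many occur in any bounded range of $\lambda$.

**Theorem 2.** *Under (8), for all large $n$ and all $x\in\mathbb R^d$,*
$$\Big|p_n(x)-\sum_{\lambda\le\beta/2-1}\sum_\ell n^{-\lambda}(\log n)^\ell G_{\lambda,\ell}(x)\Big|\le Cn^{1-\beta/2}\langle x\rangle^{-d-\alpha}. \tag{10}$$
*If $\inf h_1>0$, the right side is at most $Cn^{-(\beta-\alpha)/2}p_n(x)$.*

For multivariate Student laws and two-sided Pareto laws, $\beta$ can be arbitrarily large. So a finite sum gives relative error $O(n^{-N})$ on the whole space, for any $N$. By integration, the same holds for the probabilities of all Borel sets.

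For example, take the Student density $f(y)=3(2+y^2)^{-5/2}$, for which $\alpha=4$ is even. Here $E[X^4;|X|\le\sqrt n]=3\log(2n)-8+o(1)$, and uniformly on $\mathbb R$,
$$p_n(x)=\varphi(x)+\frac1n\Big[\frac{3\log(2n)-11}{24}\varphi^{(4)}(x)+3g_4(x)+3g_4(-x)\Big]+O\Big(\frac{\log^2n}{n^2\langle x\rangle^5}\Big).$$

### Without regular variation

Call a bounded Borel function $v:\mathbb R^d\to(0,\infty)$ *admissible* if it is bounded away from zero on the closed unit ball and, for some $C_0$,
$$\min(v(y),v(z))\le C_0\,v(y+z)\quad\text{for all }y,z. \tag{11}$$
The terms of Bergström's expansion are
$$B_{n,k}=\binom nk(f_n-\varphi_{1/n})^{*k}*\varphi_{1-k/n}.$$

**Theorem 3.** *Suppose $E|X|^{2+2\delta}<\infty$ with $0<\delta\le\frac12$. Suppose that, for an admissible $v$, $f\le Cv$ everywhere and $f\ge cv$ outside a ball. Then for every $K\ge1$ and $\eta>0$,*
$$\sup_{x\in\mathbb R^d}\Big|\frac{1}{p_n(x)}\sum_{k=0}^KB_{n,k}(x)-1\Big|=O(n^{-K\delta+\eta}). \tag{12}$$
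*Moreover, uniformly in $x$,*
$$p_n(x)=\big(1+O(n^{-\delta+\eta})\big)\Big(\varphi(x)+nE\big[\varphi(x-X/\sqrt n);|X|>\sqrt n\big]\Big). \tag{13}$$
*For $\delta=\frac12$, the exponent $K/2$ in (12) cannot be increased.*

The weight $w(\langle y\rangle)$ is admissible, because one of $|y|,|z|$ is at least $|y+z|/2$. On the line, one of $y,z$ also has the sign of $y+z$ and at least half its size, so the two tails may have different indices. Hence Theorem 3 applies to all densities in the Corollary, including on the side of the lighter tail.

The proofs have two steps. We first bound Bergström's remainder crudely, losing a fixed power of $n$ but keeping the exact decay in space. Each further term gains $n^{-\delta}$, so the loss disappears in a long enough expansion. We then estimate the terms individually, which is easy because each contains a Gaussian factor.

## 3. A crude remainder estimate

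Let $v$ be admissible. Put $b=\log_2C_0\geq0$ and $\|g\|_v=\sup|g|/v$.

**Lemma 4.** *We have*
$$v(y)\ge c\langle y\rangle^{-b},\qquad c\langle z\rangle^{-b}\le\frac{v(y+z)}{v(y)}\le C\langle z\rangle^b, \tag{14}$$
$$\|g_1*\dots*g_k\|_v\le C_0k^b\sum_{i=1}^k\|g_i\|_v\prod_{j\ne i}\|g_j\|_1. \tag{15}$$

*Proof.* Repeatedly halving the set of summands and using (11) gives
$$\min_iv(y_i)\le C_0^{\lceil\log_2k\rceil}v(y_1+\dots+y_k)\le C_0k^bv(y_1+\dots+y_k).$$
For (15), split the convolution integral according to an index that attains this minimum.

For the first bound in (14), write $y$ as a sum of $\lceil\langle y\rangle\rceil$ vectors of the unit ball. Next, (11) gives $v(y+z)\ge v(y)v(z)/(C_0\sup v)$, which yields the lower bound on the ratio. Replacing $(y,z)$ by $(y+z,-z)$ yields the upper bound. ∎

Put $q=f-\varphi$. The next proof combines two classical devices: Prokhorov's splitting, and the averaging of scores used for Fisher information.

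**Lemma 5.** *Let $E|X|^{2+2\delta}<\infty$ with $0<\delta\le\frac12$. If $g$ is a convolution of $\ell\geq1$ factors, each equal to $f$ or $\varphi$, then $\|q*g\|_1\le C\ell^{-1-\delta}$.*

*Proof.* One of the two densities, say $\rho$, occurs at least $\ell/2$ times. Since $\rho*\rho$ is continuous, we can write $\rho*\rho=p\chi+(1-p)\tilde\chi$. Here $0<p<1$, $\chi$ and $\tilde\chi$ are probability densities, and $\sqrt\chi\in C_c^\infty$.

Let $Y_1,Y_2,\dots$ be independent with density $\chi$. The variables $s_l=(\partial_i\chi/\chi)(Y_l)$ are centred and have finite variance. For a test function $\zeta$, integrate by parts in each $Y_l$ and average over $l$:
$$E\,\partial_i\zeta(Y_1+\dots+Y_j)=-E\Big[\zeta(Y_1+\dots+Y_j)\,\frac{s_1+\dots+s_j}{j}\Big].$$
Hence $\|\partial_i\chi^{*j}\|_1\le Cj^{-1/2}$. Splitting $\chi^{*j}$ into three factors gives $\|\partial^\gamma\chi^{*j}\|_1\le Cj^{-|\gamma|/2}$ for $|\gamma|\le3$ and $j\ge3$.

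The moments of $q$ of order at most $2$ vanish. Taylor's formula in $L^1$ therefore gives
$$\|q*\chi^{*j}\|_1\le C\int\min\Big(\frac{|y|^2}j,\frac{|y|^3}{j^{3/2}}\Big)|q(y)|\,dy\le Cj^{-1-\delta}.$$
Now expand $(\rho*\rho)^{*\lfloor\ell/4\rfloor}$ binomially. The terms with fewer than $p\lfloor\ell/4\rfloor/2$ factors $\chi$ have exponentially small total weight. Convolution with the remaining probability densities does not increase the $L^1$ norm. ∎

**Proposition 6.** *Let $E|X|^{2+2\delta}<\infty$ with $0<\delta\le\frac12$, and let $f\le Cv$. For $K\ge0$ and $n\ge2K+2$,*
$$\Big|p_n(x)-\sum_{k=0}^KB_{n,k}(x)\Big|\le C_K\,n^{b+2+d/2-K\delta}\,v(\sqrt n\,x).$$

*Proof.* We use Bergström's identity [2], in which products are convolutions:
$$f^n-\sum_{k=0}^K\binom nkq^k\varphi^{n-k}=\sum_{j=0}^{n-K-1}\binom{j+K}Kq^{K+1}\varphi^jf^{n-K-1-j}.$$
This is Taylor's formula for the polynomial $t^n$, with the remainder written as a divided difference. The coefficients on the right sum to $\binom n{K+1}\le n^{K+1}$.

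Write each product on the right as $g_0*\dots*g_K$, where each $g_i$ contains one factor $q$ and at least $\lfloor(n-K-1)/(K+1)\rfloor$ of the other factors. Lemma 5 gives $\|g_i\|_1\le Cn^{-1-\delta}$. Since $\|f\|_v$ and $\|\varphi\|_v$ are finite, (15) gives $\|g_i\|_v\le Cn^{b+1}$.

A second application of (15) bounds the $v$-norm of the whole right side by
$$Cn^{K+1}\,n^{b+1}\,n^{-K(1+\delta)}=Cn^{b+2-K\delta}.$$
Rescaling by $\sqrt n$ contributes the factor $n^{d/2}$. ∎

## 4. Proof of (12) and (13)

Let $n$ be large. We may assume $\eta<\delta$. Put
$$\varepsilon=n^{-\delta},\qquad v_n(x)=v(\sqrt n\,x),\qquad \nu=nf_n\mathbf 1_{|x|>1},\qquad U=\varphi+\nu*\varphi.$$
The function $U$ is the main term in (13). We have $\|\nu\|_1\le\int|u|^2\nu(u)\,du\le C\varepsilon$, and $\nu\asymp n^{1+d/2}v_n$ on $\{|x|>1\}$. Also
$$U\ge cn^{-b/2}v_n. \tag{16}$$
For $|x|\le2$ this follows from $U\ge\varphi$. For $|x|>2$, restrict $\int\nu(x-z)\varphi(z)\,dz$ to $|z|\le1$ and use (14).

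**Step 1: the individual terms.** Write $n(f_n-\varphi_{1/n})=\sigma+\tau$, where $\sigma$ is the restriction to the unit ball. By (14), $\varphi(y)\le Cv(y)/n$ for $|y|>\sqrt n$. Hence $|\tau-\nu|\le C\nu/n$.

The moments of $\sigma$ of order at most $2$ are the negatives of those of $\tau$, so they are $O(\varepsilon)$. Moreover $\int|u|^3|\sigma|\le\int|u|^{2+2\delta}|\sigma|\le C\varepsilon$. By Taylor's formula,
$$|\sigma*g(x)|\le C\varepsilon\max_{|\gamma|\le3}\sup_{|u|\le1}|\partial^\gamma g(x-u)|.$$
Let $\Phi_j(x)=e^{j\langle x\rangle}\varphi(x)$. Then $|\partial^\gamma\varphi_s|\le C_\gamma\Phi_1$ for $\frac12\le s\le1$, and $\Phi_j(x-u)\le C_j\Phi_{j+1}(x)$ for $|u|\le1$. It follows that
$$|\sigma^{*j}*\varphi_s|\le C_j\varepsilon^j\Phi_{j+1}.$$

The weight $v_n$ satisfies (11) with the same $C_0$. So (15) gives $\nu^{*i}\le C_i\varepsilon^{i-1}\nu$ on $\{|x|>1\}$ for $i\ge1$. The mass of $\nu^{*i}$ on the unit ball is at most $C_i\varepsilon^i$. Expanding $(\sigma+\tau)^{*k}$, we obtain
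$$|B_{n,k}|\le C_k\big(\varepsilon^k\Phi_{k+1}+\varepsilon^{k-1}\nu*\Phi_{k+1}\big). \tag{17}$$
Since $B_{n,0}=\varphi$ and $|\varphi_{1-1/n}-\varphi|\le C\Phi_1/n$, we also have
$$|B_{n,0}+B_{n,1}-U|\le C\varepsilon(\Phi_2+\nu*\Phi_2). \tag{18}$$

**Step 2: comparison with $U$.** Let $\psi(x)=e^{-|x|^2/4}$. Treating $\langle x\rangle\le(\eta/j)\log n$ and its complement separately gives, for any $N$,
$$\Phi_j\le n^\eta\varphi+C_{j,N}\,n^{-N}\psi.$$
By (14) and (16), $\psi+\nu*\psi\le Cn^{1+d/2+b/2}v_n\le Cn^{1+d/2+b}U$. Taking $N$ large gives
$$\Phi_j+\nu*\Phi_j\le C_jn^\eta U.$$
So (17) and (18) become
$$|B_{n,k}|\le C_k\varepsilon^{k-1}n^\eta U,\qquad |B_{n,0}+B_{n,1}-U|\le C\varepsilon n^\eta U.$$

**Step 3: the remainder.** By Proposition 6 and (16), there is $K'>K$ such that $|p_n-\sum_{k\le K'}B_{n,k}|\le C\varepsilon^KU$. Bounding the terms with $K<k\le K'$ by Step 2 gives
$$\Big|p_n-\sum_{k\le K}B_{n,k}\Big|\le C\varepsilon^Kn^\eta U.$$
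The case $K=1$ proves (13). In particular $U\le2p_n$ for large $n$, and (12) follows. ∎

Sharpness is proved in Section 8.

## 5. An operator expansion

We use the uniform convergence theorem for slowly varying functions, and Potter's bound [3, Theorems 1.2.1 and 1.5.6]:
$$L(r)/L(s)\le C_\eta\max(r/s,s/r)^\eta\qquad(r,s\ge1,\ \eta>0).$$
We treat two settings at once.

* **(a)** Assume $P(|X|>r)\le Cr^{-\alpha}L(r)$. Put $v\equiv1$ and $V_n\equiv1$.
* **(b)** Assume $f\le Cw(\langle\cdot\rangle)$, which implies the bound in (a). Put $v=w(\langle\cdot\rangle)$ and $V_n(x)=w(\sqrt n\langle x\rangle)/w(\sqrt n)$.

Fix $0<\delta<\frac12\min(1,\alpha-2)$. Proposition 6 applies in both settings. Potter's bound gives
$$v(\sqrt n\,x)\le CV_n(x),\qquad V_n(x)\ge c\langle x\rangle^{-d-\alpha-1},\qquad V_n(x-u)\le C\langle u\rangle^{d+\alpha+1}V_n(x). \tag{19}$$

Define
$$\Lambda_n(du)=\frac n{a_n}f_n(u)\,du=\frac{f(\sqrt n\,u)}{w(\sqrt n)}\,du.$$
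For all $r>0$ we have $\Lambda_n(|u|>r)\le C_\eta r^{-\alpha}\max(r^\eta,r^{-\eta})$. For $r\ge n^{-1/2}$ this follows from Potter's bound. For smaller $r$, use the total mass $n^{\alpha/2}/L(\sqrt n)\le Cn^{(\alpha+\eta)/2}$. Consequently, with $\omega(u)=\min(|u|^{m+1},|u|^{\lceil\alpha\rceil-1})$,
$$\sup_n\int\omega\,d\Lambda_n<\infty,\qquad \lim_{\rho\downarrow0}\sup_n\int_{|u|\notin[\rho,1/\rho]}\omega\,d\Lambda_n=0. \tag{20}$$
Furthermore,
$$\int_{|u|>1}V_n(x-u)\,\Lambda_n(du)\le CV_n(x). \tag{21}$$
In setting (a) this follows from (20). In setting (b), $\Lambda_n(du)\le CV_n(u)\,du$ on $\{|u|>1\}$, and $\sup_n\|V_n\|_1<\infty$. One of $|u|$ and $|x-u|$ is at least $|x|/2$, and the corresponding factor is at most $CV_n(x)$. This gives (21).

For smooth $g$ put
$$\|g\|_{n,s}=\max_{|\gamma|\le s}\sup_x\frac{|\partial^\gamma g(x)|}{V_n(x)}.$$
For operators $Z_n$, write $Z_n=\mathcal O(c_n)$ if there is $s_0$ such that $\|Z_ng\|_{n,s}\le C_sc_n\|g\|_{n,s+s_0}$ for all $s$ and all $g$ with finite norms. These orders multiply under composition. All operators below are convolution operators, so they commute. Fixed differential operators with constant coefficients are $\mathcal O(1)$, and $\|\varphi\|_{n,s}\le C_s$ by (19).

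The basic estimate is
$$R_n:=I_\alpha[\Lambda_n]=\mathcal O(1). \tag{22}$$
Indeed, for $|u|\le1$, Taylor's formula and (19) bound the integrand in (2) by $C|u|^{m+1}\|g\|_{n,m+1}V_n(x)$, and (20) applies. For $|u|>1$, use (21) for the term $g(x-u)$ and (20) for the Taylor terms. The same argument applies to each derivative of $g$.

Define $A_ng=n(f_n*g-g)-Hg$. By the definitions,
$$A_n=\sum_{j=3}^mn^{1-j/2}M_j+a_nR_n. \tag{23}$$
For integer $\alpha$, the coefficients of $M_\alpha$ are $O(n^\eta)$ for every $\eta>0$. Thus $A_n=\mathcal O(n^{-\delta})$.

Let $F_K$ be the part of the series (9) of total degree at most $K$ in $(z,\xi)$.

**Proposition 7.** *In both settings, for every $K\ge0$ and all large $n$,*
$$|p_n-F_K(1/n,A_n)\varphi|\le C_Kn^{-(K+1)\delta}V_n. \tag{24}$$
*Moreover, for some $c>0$,*
$$|p_n-E_n-a_nR_n\varphi|\le Cn^{-c}a_nV_n. \tag{25}$$

*Proof.* Let $Q_n$ be convolution with $n(f_n-\varphi_{1/n})$. Then
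$$B_{n,k}=\frac1{k!}\prod_{i=0}^{k-1}\Big(1-\frac in\Big)\,Q_n^k\varphi_{1-k/n}.$$
By (19), convolution with $\varphi_t$ is $\mathcal O(1)$ uniformly in $0<t\le1$. The heat equation and Taylor's formula in $t$ give, for any $N$,
$$Q_n=A_n-\sum_{i=2}^N\frac{H^i}{i!\,n^{i-1}}+\mathcal O(n^{-N}). \tag{26}$$
Likewise $\varphi_{1-k/n}=\sum_{i<N}(-kH/n)^i\varphi/i!+O(n^{-N})$ in each norm $\|\cdot\|_{n,s}$.

Introduce the formal series
$$Y=\Big(\xi-\frac{e^{zH}-1-zH}z\Big)e^{-zH},\qquad \mathcal B_k=\frac{Y^k}{k!}\prod_{i=0}^{k-1}(1-iz).$$
A monomial of total degree $j$, evaluated at $(z,\xi)=(1/n,A_n)$, is $\mathcal O(n^{-j\delta})$. Hence, up to $O(n^{-(K+1)\delta}V_n)$, the function $B_{n,k}$ is obtained by truncating $\mathcal B_k$ at degree $K$, evaluating at $(1/n,A_n)$, and applying the result to $\varphi$.

The series $\mathcal B_k$ has no terms of degree below $k$. Since $1+zY=e^{-zH}(1+z(H+\xi))$, the binomial series gives
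$$\sum_{k\ge0}\mathcal B_k=\exp\big(z^{-1}\log(1+zY)\big)=F(z,\xi).$$
Now sum over $k\le K'$. By Proposition 6 and (19), we can choose $K'\ge K$ so that the remainder is $O(n^{-(K+1)\delta}V_n)$. This proves (24).

For (25), take $K$ with $K\delta\ge m$ and substitute (23) into (24). Apart from $a_nR_n\varphi$, every term containing $R_n$ is $O(n^{-\delta}a_nV_n)$.

For the terms without $R_n$, note that $F(\epsilon^2,\sum_{j=3}^m\epsilon^{j-2}M_j)$ is the series in (1). These terms therefore sum to $E_n+O(n^{-(m-1)/2+\eta}V_n)$ for any $\eta>0$. Since $(m-1)/2>\alpha/2-1$, (25) follows. ∎

The form of (25), a polynomial part plus a term linear in the distribution, is in the spirit of Hall's leading term [8] and of [4, Theorem 1.3].

## 6. Proof of Theorem 1 and the Corollary

### Part (a)

Work in setting (a). By (25), it suffices to study $R_n\varphi$.

The measure $\Lambda_n$ is $r^\alpha L(r)^{-1}P(X/r\in\cdot)$ at $r=\sqrt n$. These measures are locally uniformly bounded, and $\sqrt{n+1}/\sqrt n\to1$. So vague convergence along $r=\sqrt n$ is equivalent to vague convergence as $r\to\infty$.

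Suppose $\Lambda_n\to\Lambda$ vaguely. Slow variation implies that $\Lambda$ is homogeneous of degree $-\alpha$, so it gives no mass to spheres about the origin. For $g=\varphi$, the integrand in (2) is at most $C\omega(u)$ in absolute value, uniformly in $x$. On each of the sets $\{\rho\le|u|\le1\}$ and $\{1<|u|\le1/\rho\}$, it is bounded and Lipschitz in $u$, uniformly in $x$. The integrals over these sets therefore converge uniformly in $x$. By (20), $R_n\varphi\to I_\alpha[\Lambda]\varphi$ uniformly.

Conversely, suppose $R_n\varphi$ converges pointwise. It is uniformly bounded by (22). If the Fourier transform of $g$ lies in $C_c^\infty$, then $g=\psi*\varphi$ for a Schwartz function $\psi$. Hence
$$R_ng(0)=\int\psi(z)R_n\varphi(-z)\,dz$$
converges. Such $g$ are dense in the Schwartz space, and $|R_ng(0)|\le C\max_{|\gamma|\le m+1}\|\partial^\gamma g\|_\infty$. So $R_ng(0)$ converges for every Schwartz function $g$. For $g\in C_c^\infty(\mathbb R^d\setminus\{0\})$ we have $R_ng(0)=\int g(-u)\Lambda_n(du)$. Thus the positive measures $\Lambda_n$ converge vaguely. ∎

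### Part (b)

Work in setting (b). Put $\tilde f(y)=f(y)/w(\langle y\rangle)$ and $e(y)=\tilde f(y)-h(\theta_y)$. Both functions are bounded.

**Step 1: large $|x|$.** Let $\psi$ be $\varphi$ or one of its derivatives. We claim that, uniformly in $n$,
$$\frac{R_n\psi(x)}{V_n(x)}=\int\psi(z)\tilde f\big(\sqrt n(x-z)\big)\,dz+o(1)\qquad(|x|\to\infty). \tag{27}$$
By (20), the region $|u|\le1$ in (2) and the Taylor terms on $|u|>1$ contribute $O(e^{-|x|^2/4})$ to $R_n\psi(x)$. This is $o(V_n(x))$ by (19). What remains is
$$\int_{|x-z|>1}\psi(z)\,V_n(x-z)\,\tilde f\big(\sqrt n(x-z)\big)\,dz.$$
For fixed $z$, the uniform convergence theorem gives $V_n(x-z)/V_n(x)\to1$ as $|x|\to\infty$, uniformly in $n$. Dominated convergence, justified by (19), proves (27).

The same computation for the density $h(\theta_u)|u|^{-d-\alpha}$, together with the uniform continuity of $h$, proves (3).

Put
$$d_n(x)=\frac{R_n\varphi(x)}{V_n(x)}-\langle x\rangle^{d+\alpha}G(x).$$
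Since $a_nV_n(x)=n^{1-\alpha/2}L(\sqrt n\langle x\rangle)\langle x\rangle^{-d-\alpha}$, (25) shows that (4) is equivalent to $\|d_n\|_\infty\to0$. By (27) and (3), uniformly in $n$,
$$d_n(x)=(e*\varphi_n)(\sqrt n\,x)+o(1)\qquad(|x|\to\infty). \tag{28}$$

Let $\kappa_r$ be the uniform density on the ball of radius $r$. As $|y|\to\infty$, we have $w(|y-z|)/w(|y|)\to1$ and $h(\theta_{y-z})-h(\theta_y)\to0$, uniformly in $|z|\le r$. So (5) is equivalent to
$$\lim_{r\to\infty}\limsup_{|y|\to\infty}|e*\kappa_r(y)|=0. \tag{29}$$

**Step 2: sufficiency.** Assume (29). For $\psi\in L^1$, put $\psi_{[n]}(y)=n^{-d/2}\psi(y/\sqrt n)$. Given $\eta>0$, choose $r$ and $M$ such that $|e*\kappa_r(y)|\le\eta$ for $|y|>M$. Then
$$\|e*\psi_{[n]}\|_\infty\le\|e\|_\infty\|\psi_{[n]}-\kappa_r*\psi_{[n]}\|_1+\eta\|\psi\|_1+\|e\|_\infty\sup_y\int_{|z-y|\le M}|\psi_{[n]}(z)|\,dz.$$
The first term tends to zero by continuity of translation in $L^1$. The last tends to zero by absolute continuity of the integral. Hence
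$$\|e*\psi_{[n]}\|_\infty\to0\quad\text{for every }\psi\in L^1. \tag{30}$$

Locally uniformly in $u\ne0$, the density of $\Lambda_n$ equals $|u|^{-d-\alpha}\big(h(\theta_u)+e(\sqrt n\,u)\big)+o(1)$. By (30), $\Lambda_n$ converges vaguely to $h(\theta_u)|u|^{-d-\alpha}du$. The proof of part (a) then gives $R_n\varphi\to G$ uniformly.

Also $V_n(x)\to\langle x\rangle^{-d-\alpha}$ locally uniformly, so $d_n\to0$ on compact sets. Outside a large ball, use (28) together with (30) for $\psi=\varphi$. Thus $\|d_n\|_\infty\to0$.

**Step 3: necessity.** By (28), $\limsup_{|y|\to\infty}|e*\varphi_n(y)|\le\|d_n\|_\infty$. Therefore
$$\limsup_{|y|\to\infty}|e*\kappa_r(y)|\le\|e\|_\infty\|\kappa_r-\kappa_r*\varphi_n\|_1+\|d_n\|_\infty.$$
For fixed $n$, the first term on the right tends to zero as $r\to\infty$. If (4) holds, letting $n\to\infty$ afterwards gives (29). ∎

### The Corollary

Define $g_\alpha=I_\alpha[u^{-1-\alpha}\mathbf 1_{u>0}]\varphi$. If $\alpha_+\ne\alpha_-$, apply Theorem 1(b) with $h=1$ on the heavier side and $h=0$ on the other.

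If $\alpha_+=\alpha_-$, apply (25) with $L=L_++L_-$. The term $a_nR_n\varphi=I_\alpha[nf_n]\varphi$ is linear in $f$ and does not depend on $L$. The proof that $\|d_n\|_\infty\to0$ did not use the normalisation of the mass, mean or variance of $f$. We may therefore apply it to $f\mathbf 1_{y>0}$ with $L_+$, and to $f\mathbf 1_{y<0}$ with $L_-$. Adding the two results gives the stated expansion.

It remains to identify $g_\alpha$. For $\operatorname{Re}a<0$, the standard integral representation of $D_a$ reads
$$\int_0^\infty\varphi(x-u)u^{-1-a}\,du=(2\pi)^{-1/2}\Gamma(-a)e^{-x^2/4}D_a(-x).$$
With $c_j=T_j(1)\varphi(x)$, the left side equals
$$\int_0^1\Big(\varphi(x-u)-\sum_{j=0}^mc_ju^j\Big)u^{-1-a}du+\int_1^\infty\varphi(x-u)u^{-1-a}du+\sum_{j=0}^m\frac{c_j}{j-a}.$$
This expression is meromorphic for $\operatorname{Re}a<m+1$. For $j<\alpha$ we have $1/(j-\alpha)=-\int_1^\infty u^{j-1-\alpha}du$. Comparing with (2), the constant Laurent coefficient at $a=\alpha$ is $g_\alpha(x)$. ∎

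The same continuation of $\int_0^\infty e^{itu}u^{-1-a}du=\Gamma(-a)(-it)^a$ from $-1<a<0$ gives (7).

## 7. Proof of Theorem 2

Use setting (b) with $L\equiv1$, so that $V_n(x)=\langle x\rangle^{-d-\alpha}$. The proof of (22) shows that $I_{\alpha'}[\Lambda]=\mathcal O(1)$ whenever $\alpha'\ge\alpha$ and $|\Lambda|(du)\le C|u|^{-d-\alpha'}du$. We first show that
$$A_n=\mathcal A_n+\mathcal O(n^{1-\beta/2}). \tag{31}$$

Write $f=\mu_0+\sum_{i\ge1}\mu_i\mathbf 1_{|y|>1}$, so that $|\mu_0(y)|\le C\langle y\rangle^{-d-\beta}$. Put $s=n^{-1/2}$ and $S_{i,j}=\int_{|\theta|=1}T_j(\theta)h_i(\theta)\,d\theta$. Polar coordinates give
$$M_j^*=\int T_j(y)\mu_0(y)\,dy+\sum_{i:\,\alpha_i\ne j}\frac{S_{i,j}}{\alpha_i-j}\qquad(j<\beta). \tag{32}$$

We expand $n\,f_n*g(x)=n\int g(x-sy)f(y)\,dy$ piece by piece. The density $n^{1+d/2}\mu_0(\sqrt n\,u)$ is at most $Cn^{1-\beta/2}|u|^{-d-\beta}$ in absolute value. So $\mu_0$ contributes the operator
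$$\sum_{0\le j<\beta}n^{1-j/2}\int T_j(y)\mu_0(y)\,dy+\mathcal O(n^{1-\beta/2}).$$

For $i\ge1$, the contribution is $n^{1-\alpha_i/2}\int_{|u|>s}g(x-u)\mu_i(u)\,du$. By (2), this last integral equals
$$\Big(I_{\alpha_i}[\mu_i]+N_i\log\frac1s+\sum_{j<\alpha_i}\frac{s^{j-\alpha_i}}{\alpha_i-j}S_{i,j}\Big)g(x)-\int_{|u|\le s}\Big\{g(x-u)-\sum_{j\le\alpha_i}T_j(u)g(x)\Big\}\mu_i(u)\,du.$$
By Taylor's formula, the final term, including its minus sign, is the operator
$$\sum_{\alpha_i<j<\beta}\frac{s^{j-\alpha_i}}{\alpha_i-j}S_{i,j}+\mathcal O(s^{\beta-\alpha_i})$$
applied to $g$. Add all contributions and use (32). Since $M_0^*=1$, $M_1^*=0$ and $M_2^*=H$, we obtain (31).

Choose $K$ with $(K+1)\delta>\beta/2-1$. Both $A_n$ and $\mathcal A_n$ are $\mathcal O(n^{-\delta})$, so (24) and (31) give
$$p_n=F_K(1/n,\mathcal A_n)\varphi+O\big(n^{1-\beta/2}\langle x\rangle^{-d-\alpha}\big).$$
The finite sum $F_K(1/n,\mathcal A_n)\varphi$ contains all terms with $\lambda\le\beta/2-1$. Each of its other terms is $O(n^{-\lambda}(\log n)^\ell\langle x\rangle^{-d-\alpha})$ with $\lambda>\beta/2-1$. This proves (10).

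Now suppose $\inf h_1>0$. It remains to show that
$$p_n(x)\ge cn^{1-\alpha/2}\langle x\rangle^{-d-\alpha}$$
for large $n$. By (8), $f\asymp|y|^{-d-\alpha}$ outside a ball, so (13) applies. For $|x|\le2$, the term $\varphi(x)$ in (13) gives the bound. For $|x|>2$, restrict the expectation in (13) to $|x-X/\sqrt n|\le1$. ∎

## 8. Sharpness in Theorem 3

Let $d=1$. Choose a bounded density with mean $0$, variance $1$ and $EX^3\ne0$ such that
$$f(y)=|y|^{-6}\big(2+\sin\sqrt{|y|}\big)\quad\text{for large }|y|.$$
Then (12) applies with $\delta=\frac12$. Section 5 applies in setting (b), with $\alpha=5$, $a_n=n^{-3/2}$ and $V_n=\langle x\rangle^{-6}$.

Take $x=\sqrt n/4+t$ with $0\le t\le2\pi$. At such points, all derivatives of $\varphi_s$ with $\frac12\le s\le1$ are exponentially small in $n$. In particular, (25) gives $p_n(x)\le Ca_nx^{-6}$.

By (23) and (26), for any $N$ we can write $Q_n=a_nR_n+Z_n+\mathcal O(n^{-N})$. Here $Z_n$ is a differential operator with $Z_n=n^{-1/2}M_3+\mathcal O(n^{-1})$.

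Expand $Q_n^{K+1}\varphi_{1-(K+1)/n}(x)$, with $N$ large. The term $Z_n^{K+1}\varphi_{1-(K+1)/n}(x)$ is exponentially small. The terms with at least two factors $R_n$ are $o(n^{-K/2}a_nx^{-6})$. Hence
$$B_{n,K+1}(x)=\frac{n^{-K/2}a_n}{K!}\Big[\Big(-\frac{EX^3}6\Big)^KR_n\varphi^{(3K)}(x)+o(x^{-6})\Big].$$

For fixed $z$ we have $\big(\sqrt n(x-z)\big)^{1/2}=\sqrt n/2+t-z+o(1)$. So (27) gives, uniformly in $t$,
$$x^6R_n\varphi^{(3K)}(x)=e^{-1/2}\sin\big(\sqrt n/2+t+3K\pi/2\big)+o(1).$$
Choose $t$ so that the sine equals $1$. Then $|B_{n,K+1}(x)|\ge cn^{-K/2}p_n(x)$.

By (12) with $K+1$ in place of $K$, the remainder after $B_{n,K+1}$ is $o(n^{-K/2})p_n(x)$. Therefore the left side of (12) is at least $cn^{-K/2}$ for all large $n$. ∎
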